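# A Short Proof of the Pattern Theorem for Lattice Clusters

Claude

*Autonomous unpublished manuscript*

**Abstract**

The pattern theorem of Madras (1999) states that any local configuration which is possible in large lattice clusters appears with positive density in all but an exponentially small weighted fraction of them. We give a short proof in the original generality. The only thing counted is the number of ways to make, and to undo, one local change. An elementary lemma turns that count into an exponential bound, without disjoint boxes, binomial coefficients or Stirling's formula. The same lemma gives the ratio limit theorem for lattice clusters.

## 1 Introduction

Fix a periodic lattice $L$ in $\mathbf R^d$, for instance $\mathbf Z^d$, and a family of finite subgraphs of $L$ called clusters. The standard families are:

- *bond animals*, the finite connected subgraphs;
- *site animals*, the finite connected induced subgraphs;
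- *bond trees*, the acyclic bond animals;
- the directed versions of these three.

Each cluster has a size and a positive weight. Write $\mathcal G_n$ for the total weight of the clusters of size $n$, counted up to translation. In the usual models $\mathcal G_n^{1/n}$ tends to a growth constant $\lambda$.

Madras (1999) proved two general theorems in this setting. His Pattern Theorem says that the clusters of size $n$ with at most $\epsilon n$ copies of a given local configuration grow at a rate strictly below $\lambda$, provided $\epsilon$ is small. From it he deduced the Ratio Limit Theorem, $\mathcal G_{n+1}/\mathcal G_n\to\lambda$. Here is a special case of the latter.

**Theorem 1.1** (Madras) *Let $d\ge2$ and $0<p<1$. In bond percolation on $\mathbf Z^d$ at density $p$, write $P_p(n)$ for the probability that the cluster of the origin has $n$ sites. Then $P_p(n+1)/P_p(n)$ converges to $\lim_n P_p(n)^{1/n}$.*

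Results of both kinds go back to Kesten (1963), who treated self-avoiding walks. Grimmett (2026) develops a renewal argument of Hammersley for patterns in walks, which rests on decomposing bridges.

For clusters, the closest earlier proofs are that of Madras (1999) and its variant for random fields by van der Hofstad and Kager (2008). Both find linearly many disjoint boxes on a cluster and insert the pattern in a small fraction of them. They count the possible selections of boxes, bound the number of ways to reach the same outcome, and apply Stirling's formula. Finally they tune the fraction so that the entropy of the selection exceeds the cost of the insertions.

Our proof rests on the observation that *the inserted patterns do not have to survive*. A cluster of size $n$ offers order $n$ places for an insertion. On the other hand, the number of insertions that lead to a given cluster is at most a constant times its number of patterns. Hence any set of pattern-poor clusters gains weight, by a fixed factor, when we replace it by the set of all outcomes of one insertion. The new set is still pattern-poor, so we can repeat this order $n$ times. Insertions may overlap, erase one another, or change nothing, and we never need to know where the earlier ones took place.

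The insertion map and the local count of its preimages come from Madras (1999). Comparing forward and backward moves is the switching method of combinatorics; see Fack and McKay (2007). Obtaining exponential bounds by repeatedly enlarging a set is familiar from concentration on expanders; see Alon and Milman (1985). The contribution here is Lemma 4.1, which combines these ideas, and its use to prove both of Madras's theorems.

For ratios, Madras followed Kesten in using the Schwarz inequality and a separate lemma on nearly monotone sequences. We take the more direct route of van der Hofstad and Kager (2008), who showed that the ratio of two pattern counts is concentrated. In our treatment this concentration is a second instance of Lemma 4.1. We do not need Madras's hypothesis $\liminf\mathcal G_{n+1}/\mathcal G_n>0$. Madras and Peters (2026) have already removed it by another argument, under a slightly stronger form of Axiom (CA5) below.

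Section 2 gives the axioms and the statements. Section 3 illustrates the axioms and deduces Theorem 1.1. Section 4 contains the proofs of the two theorems and depends only on Section 2. Section 5 comments on the method.

## 2 Definitions and Results

The framework is that of Madras (1999), and we keep his names for the axioms.

**2.1 Translation:**

The lattice $L$ is a locally finite periodic graph whose sites are points of $\mathbf R^d$. We regard a subgraph $G$ as a set of sites and bonds, and write $S(G)$ for its set of sites. Translations are always by elements of the group
$$S^*=\{x\in\mathbf R^d: L+x=L\}.$$
Note that a nonzero translation cannot fix a nonempty finite subset of $L$.

**2.2 Clusters and weights:**

Let $C_n$ denote the set of clusters of size $n$.

> (CA1): The sets $C_1,C_2,\dots$ are disjoint, translation-invariant families of finite subgraphs of $L$.

Choose one representative from each translation class in $C_n$. These form the set $C_n^*$, and we put $C^*=\bigcup_nC_n^*$. Each cluster has a translation-invariant weight $wt(G)\in(0,\infty)$.

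> (CA2): For every $m$ there is a finite $\gamma_m$ such that $wt(G)\le\gamma_m\,wt(G')$ for all clusters $G,G'$ that differ in at most $m$ sites and bonds.

Define
$$\mathcal G_n=\sum_{G\in C_n^*}wt(G),\qquad \lambda=\limsup_{n\to\infty}\mathcal G_n^{1/n}.$$

> (CA3): The sequence $\mathcal G_n^{1/n}$ converges to a finite limit.

Throughout, it is understood that $0<\lambda<\infty$, and that there are constants $\alpha,\beta>0$ with
$$\alpha n\le|S(G)|\le\beta n\qquad(G\in C_n).\tag{1}$$

These conventions are implicit in Madras (1999). His proof of the Pattern Theorem opens by using the lower bound in (1), and ends by dividing by $\lambda$. The upper bound, which we need only for ratios, supplies his linear bound on pattern counts. Madras and Peters (2026) write (1) into the first axiom.

**2.3 Patterns:**

A *pattern* is a pair $P=(P_1,P_2)$ of disjoint finite subsets of $L$ with $P_1\ne\emptyset$. A cluster $G$ *contains* $P+x$ if it includes $P_1+x$ and avoids $P_2+x$. The pattern is *proper* if clusters of infinitely many sizes contain it. Put
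$$\tau_P(G)=\{x\in S^*: G\text{ contains }P+x\},\qquad N_P(G)=|\tau_P(G)|.$$
Since $P_1$ is nonempty, $N_P(G)\le|S(G)|$.

The next axiom allows a pattern to be inserted near any site.

> (CA4): Each proper pattern $P$ has a finite window $D\subset L$ for which the following holds. Given a cluster $G$ and $y\in S(G)$, there are a cluster $T(G,y)$ and a vector $t\in S^*$ such that $y\in D+t$, the cluster $T(G,y)$ contains $P+t$, and $T(G,y)$ agrees with $G$ outside $D+t$.

As in Equation (14) of Madras (1999), the sizes of $G$ and $T(G,y)$ are understood to differ by at most a constant $\kappa$, which depends on $P$.

**2.4 The Pattern Theorem:**

Write $\mathcal G_n[\le m,P]$ for the total weight of those $G\in C_n^*$ with $N_P(G)\le m$.

**Theorem 2.1** (Madras) *Under (CA1), (CA2) and (CA4), every proper pattern $P$ admits an $\epsilon>0$ for which*
$$\limsup_{n\to\infty}\mathcal G_n[\le\epsilon n,P]^{1/n}<\lambda.\tag{2}$$

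**2.5 Ratio Limit Theorem:**

The last axiom provides two interchangeable patterns.

> (CA5): There are proper patterns $U,V$ with $U_1\cup U_2=V_1\cup V_2$, and a constant $\theta\in(0,\infty)$, with the following properties. Suppose that a cluster $G$ contains one of $U+x$ and $V+x$. Let $\hat G_x$ be the result of replacing it by the other, with no change outside $(U_1\cup U_2)+x$. Then:
>
> (i) $\hat G_x$ is a cluster;
>
> (ii) the count of the replaced pattern falls by exactly one, and the count of the other rises by exactly one;
>
> (iii) replacing $U$ by $V$ raises the size by one;
>
> (iv) replacing $U$ by $V$ multiplies the weight by $\theta$.

**Theorem 2.2** *Suppose that (CA1), (CA3) and (CA5) hold, and that (2) holds for $P=V$ and some $\epsilon>0$. Then $\mathcal G_{n+1}/\mathcal G_n\to\lambda$. In particular, this is true under (CA1)–(CA5).*

## 3 Examples

Madras (1999, Section 3) checks the axioms for many lattices and families of clusters. We recall his constructions in the case needed for Theorem 1.1.

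**3.1 Bond animals:**

Take bond animals on $\mathbf Z^d$, $d\ge2$, with size equal to the number of sites. Then (CA1) and (1) are clear. Let $D_M$ and $\partial D_M$ be the subgraphs induced by the sites with $\|x\|_\infty\le M$ and $\|x\|_\infty=M$ respectively. For $M\ge1$ the shell $\partial D_M$ is connected and has minimum degree at least two.

Given a proper pattern $P$, choose $M$ with $P_1\cup P_2\subset D_{M-1}$, and put $D=D_M$. Choose an animal $H$ that contains $P$ and has a site outside $D$. Set
$$\tilde H=(H\cap D)\cup\partial D_M,\qquad T(G,y)=\bigl(G\setminus(D+y)\bigr)\cup(\tilde H+y).$$
A path can enter or leave $D$ only at a site of the shell. It follows that $\tilde H$ is connected, and then that $T(G,y)$ is an animal. This gives (CA4), with $t=y$ and $\kappa=|D|$.

**3.2 Percolation:**

Give an animal the weight $p^{b}(1-p)^{c}$, where $b$ counts its bonds and $c$ counts the other bonds of $\mathbf Z^d$ that touch it. Then (CA2) holds, and $P_p(n)=n\mathcal G_n$. For $0<p<1$, the limit of $P_p(n)^{1/n}$ exists and lies in $(0,1]$ (Kunz and Souillard 1978; Grimmett 1999, Section 6.3). So (CA3) holds.

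For (CA5), let $e$ be a bond at the origin and take
$$U_1=\partial D_1,\qquad V_1=\partial D_1\cup\{0,e\},\qquad U_2=D_1\setminus U_1,\qquad V_2=D_1\setminus V_1.$$
An exchange at $x$ adds or deletes the leaf $x$. This gives (i), (iii) and (iv), with $\theta=p/(1-p)$.

The exchange could affect an occurrence at $x'\ne x$ only if $x\in\partial D_1+x'$. Such an occurrence would require $x$ to have degree at least two, which is false both before and after the exchange. So (ii) holds, and Theorem 1.1 follows from Theorem 2.2.

**3.3 Directed clusters:**

For directed clusters, Madras adjusts the meaning of "proper" and allows one of finitely many windows in (CA4), depending on $y$. The union of these windows serves as a single $D$. Our proof uses properness only to obtain $D$ and $T$, so it covers this case too.

## 4 Proofs of Theorems

Rescale the weights by setting $w(G)=\lambda^{-n}wt(G)$ for $G\in C_n$, and let $w(A)=\sum_{G\in A}w(G)$. By the definition of $\lambda$,
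$$\limsup_{n\to\infty}w(C_n^*)^{1/n}=1.\tag{3}$$
Call a set $R\subset C^*$ *rare* if $\limsup_n w(R\cap C_n^*)^{1/n}<1$. Thus (2) says that the clusters with few copies of $P$ form a rare set.

Suppose that certain ordered pairs $G\to H$ of members of $C^*$ are designated as *moves*. For $A\subset C^*$, let $A^+$ be the set of clusters that can be reached from $A$ by one move. In the following lemma, think of $f$ as counting the moves out of a cluster and $g$ as bounding the moves into it.

**Lemma 4.1** *Let $f,g:C^*\to[0,\infty)$. Suppose that a move changes each of $f$, $g$ and the size by at most a constant $r>0$, and that*
$$\sum_{G\in A}f(G)\,w(G)\le\sum_{H\in A^+}g(H)\,w(H)\qquad\text{for every }A\subset C^*.\tag{4}$$
*Then, whenever $0\le a<b$, the set*
$$R=\bigcup_n\{G\in C_n^*: g(G)\le an,\ f(G)\ge bn\}$$
*is rare.*

**Proof:** Fix $\delta\in(0,\frac12)$ with $a+\delta<b-\delta$, and let $\rho=(a+\delta)/(b-\delta)<1$. Given $n$, put
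$$k=\lfloor\delta n/r\rfloor,\qquad A_0=R\cap C_n^*,\qquad A_{j+1}=A_j^+.$$
For $j\le k$, every cluster in $A_j$ has $f\ge(b-\delta)n$, $g\le(a+\delta)n$, and size between $n/2$ and $2n$. So (4) gives $w(A_j)\le\rho\,w(A_{j+1})$ for $j<k$. Therefore
$$w(A_0)\le\rho^k\,w(A_k)\le\rho^k\sum_{n/2\le m\le2n}w(C_m^*).$$
By (3), the last sum is at most $e^{o(n)}$. Hence $\limsup_n w(R\cap C_n^*)^{1/n}\le\rho^{\delta/r}<1$. □

**Proof of Theorem 2.1:** For each $G\in C^*$ and $y\in S(G)$, allow the move from $G$ to the representative of $T(G,y)$. A move changes the size by at most $\kappa$ and the number of sites by at most $|D|$. It changes $N_P$ by at most $|D|\,|P_1\cup P_2|$, since only translates of $P$ that meet the window are affected. By (CA2),
$$w(G)\le c\,w(T(G,y)),\qquad\text{where }c=\gamma_{|D|}\max\{\lambda^\kappa,\lambda^{-\kappa}\}.$$

Now count the pairs $(G,y)$ that lead to a given $H\in C^*$. Translate such a pair, together with its window, so that the outcome $T(G,y)$ coincides with $H$. The window becomes $D+x$ for one of the $N_P(H)$ vectors $x\in\tau_P(H)$. Given $x$, the translated site lies in $D+x$ and the translated cluster agrees with $H$ outside $D+x$, which leaves at most $|D|\,2^{|D|}$ possibilities. The translated pair determines $(G,y)$, because exactly one translation carries a cluster into $C^*$.

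So at most $|D|\,2^{|D|}N_P(H)$ pairs lead to $H$. With $K=c\,|D|\,2^{|D|}$, every $A\subset C^*$ therefore satisfies
$$\sum_{G\in A}|S(G)|\,w(G)\ \le\ c\sum_{G\in A}\sum_{y\in S(G)}w(T(G,y))\ \le\ \sum_{H\in A^+}K\,N_P(H)\,w(H).$$
This is (4) with $f(G)=|S(G)|$ and $g=KN_P$. Take any $\epsilon\in(0,\alpha/K)$ and apply Lemma 4.1 with $a=K\epsilon$ and $b=\alpha$. The condition $f\ge\alpha n$ always holds by (1), so the conclusion is exactly (2). □

**Proof of Theorem 2.2:** Write $u=N_U$ and $v=N_V$. The exchange $(G,x)\mapsto(H,x)$, where $H=\hat G_x$, is a bijection from clusters with a marked copy of $U$ to clusters with a marked copy of $V$. It commutes with translations, so it is also a bijection between marked members of $C^*$. By (CA5) it raises the size by one, and
$$u(H)=u(G)-1,\qquad v(H)=v(G)+1,\qquad \lambda\,w(H)=\theta\,w(G).$$

Sum the last equation over marks. This shows that Lemma 4.1 applies to the moves $G\to H$ with $(f,g)=(\theta u,\lambda v)$, and also to the moves $H\to G$ with $(f,g)=(\lambda v,\theta u)$.

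Fix $\eta>0$, and consider a cluster of size $n$ with
$$|\theta u-\lambda v|\ge2\eta n.\tag{5}$$
Let $i=\lceil\min\{\theta u,\lambda v\}/(\eta n)\rceil$. One of $\theta u$ and $\lambda v$ is at most $i\eta n$, and the other is at least $(i+1)\eta n$. Moreover $0\le i\le\lceil\lambda\beta/\eta\rceil$ by (1). By the lemma, the clusters satisfying (5) lie in a finite union of rare sets, and so form a rare set. By hypothesis, those with $v\le\epsilon n$ also form a rare set.

For large $n$, let $\Pr_n$ be the distribution on $C_n^*$ proportional to $wt$, and let $E_n$ be its expectation. By (CA3), a rare set has exponentially small probability under $\Pr_n$. Outside the two rare sets above,
$$\left|\frac{\theta u}{v+1}-\lambda\right|\le\frac{2\eta n+\lambda}{\epsilon n},$$
and on all of $C_n^*$ the left side is at most $\theta\beta n+\lambda$. Since $\eta$ is arbitrary, $E_n[\theta u/(v+1)]\to\lambda$.

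Finally, give each marked cluster $(H,x)$ of size $n+1$ the mass $wt(H)/v(H)$. Summing these masses directly, and then through the bijection, gives Kesten's identity in weighted form:
$$\mathcal G_{n+1}\,\Pr\nolimits_{n+1}\{v\ge1\}=\mathcal G_n\,E_n\!\left[\frac{\theta u}{v+1}\right].$$
The probability on the left tends to one, so $\mathcal G_{n+1}/\mathcal G_n\to\lambda$. □

## 5 Discussion

Both theorems come from an inequality about a single move. Such an inequality ordinarily controls only an average. It yields an exponential bound here because (4) holds for every set $A$, and so can be applied again to $A^+$.

The proof gives an explicit range of densities in Theorem 2.1, namely all $\epsilon<\alpha/K$. It also uses less than (CA4). It is enough that the insertion be possible at $\alpha n$ sites of each cluster of size $n$, since one can then take $f$ to be $\alpha$ times the size.

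The method does require a linear supply of local moves, so it does not by itself reprove Kesten's pattern theorem for self-avoiding walks. Nor does it answer Madras's question of whether $N_P/n$ obeys a law of large numbers. Lemma 4.1 determines the limiting ratio of $N_U$ to $N_V$, but not the density of either pattern.
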